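\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\init}{\mathrm{init}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hb}{\widehat\beta}
\newcommand{\dS}{\widetilde\delta_S}
\newcommand{\dC}{\widetilde\delta_{S^c}}
\newcommand{\rt}{\widetilde r_n}

\title{A Short Proof of Model Selection Consistency\\ for the High Dimensional Adaptive Lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
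We give a short proof of the model selection theorem of \citet{ZGB09} for the two-stage adaptive Lasso, with fixed or Gaussian random design. It consists of two comparisons of objective values and one Gaussian union bound. It needs no Karush--Kuhn--Tucker conditions, no primal-dual witness and no uniqueness lemma. We keep the original constants and correct the probability bound, which as printed is false in two extreme regimes.
\end{abstract}

\section{Introduction}

The adaptive Lasso \citep{Zou06} reduces the bias of $\ell_1$-penalization by means of weights computed from an initial estimate. \citet{ZGB09}, henceforth ZGB, showed that it selects the correct variables in high dimensions once this estimate is accurate in the supremum norm. Their results for linear and Gaussian graphical models under restricted eigenvalue conditions all rest on one general statement, their Theorem~2.1. Our aim is to prove that statement as simply as possible.

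\subsection{Variable selection in linear models}

We work with the model
\begin{equation}\label{model}
Y=X\beta+\epsilon,\qquad \epsilon\sim N(0,\sigma^2I_n),\quad \sigma>0,
\end{equation}
where $X$ is an $n\times p$ matrix, $n\le p$, which is either fixed or random and independent of $\epsilon$. Put $S=\supp(\beta)$, $s=|S|$ and $\beta_{\min}=\min_{j\in S}|\beta_j|$. The columns of $X$ indexed by a set $J$ form the matrix $X_J$, and $\|u\|_n^2=\|u\|_2^2/n$ for $u\in\R^n$.

To recover $S$ one must exclude false positives and false negatives. We take an arbitrary minimizer $\hb$ of the penalized criterion and exclude each kind of error with one competitor.
\begin{enumerate}
\item The first competitor is obtained by projecting the fit $X\hb$ onto the span of $X_S$. If $\hb$ had a false positive, the projection would save more in penalty than it costs in loss.
\item The second is the midpoint of $\hb$ and $\beta$. If $\hb$ had a false negative, the midpoint would save more in loss than it costs in penalty.
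\end{enumerate}

\subsection{Related work}

ZGB follow the primal-dual witness method of \citet{Wai09}; see also \citet{ZY06} and \citet{HMZ08}. One guesses the signs, solves the Karush--Kuhn--Tucker (KKT) equations on $S$, checks the signs and strict dual feasibility, and then shows that there is no other minimizer. The method remains in use for the weighted Lasso, for instance in \citet[Lemma~19]{DBF26}.

The shortest alternative we know is that of \citet[Lemmas~6.1 and~6.2]{GB09}; \citet{GBZ11} give a weighted version. It starts from the KKT system at an arbitrary minimizer, eliminates the active block, and uses that a Schur complement is positive semidefinite. Our condition \eqref{gap} is the usual weighted irrepresentable condition with a noise term, as in these works and in ZGB. We claim novelty only for the route from this condition to the conclusion.

The idea closest to our first comparison is due to \citet{Tro04}. For noiseless basis pursuit, he re-expresses a competing representation through the pseudoinverse of $X_S$ and compares $\ell_1$-norms. His result for the penalized problem \citep[Lemma~6, corrected in][]{Tro06} starts instead from the minimizer restricted to $S$ and its subgradient characterization. We apply the noiseless idea directly to the noisy minimizer. Passing to a convex combination of the estimator and the target, as in our second comparison, is a familiar device; see \citet{Gee08}.

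\subsection{Organization of the paper}

Section~\ref{sec:main} states the theorem and compares it with the printed version. Section~\ref{sec:re} supplies its inputs when the initial estimator is the Lasso, and Section~\ref{sec:disc} is a discussion. Section~\ref{sec:weighted} states a deterministic lemma for general weights. The proofs follow. The whole proof of the theorem is in Sections~\ref{sec:lemmaproof} and~\ref{sec:thmproof}, which use nothing from Section~\ref{sec:aux}.

\section{The adaptive Lasso and its selection property}\label{sec:main}

\subsection{The two-stage procedure}

Let $\beta_{\init}$ be any initial estimator and $\delta=\beta_{\init}-\beta$ its error. The adaptive Lasso $\hb$ minimizes
\begin{equation}\label{objective}
F(b)=\tfrac12\|Y-Xb\|_n^2+\lambda_n\sum_{j=1}^p w_j|b_j|,
\qquad w_j=\max\{1/|\beta_{j,\init}|,\,1\}.
\end{equation}
An infinite weight forces $b_j=0$, with the convention $\infty\cdot0=0$. A minimizer exists whenever $\lambda_n>0$. Both $w$ and $\lambda_n$ may depend on the data.

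\subsection{Variable selection for fixed and random design}

We adopt the setting of ZGB and write $\Lambda_{\min}(A)$ for the least eigenvalue of $A$.

\emph{Fixed design.} Here $\max_j\|X_j\|_n\le c_0$, the event $\X$ is the whole sample space, and
\[
\Lambda=\min_{|J|\le s}\Lambda_{\min}(X_J^TX_J/n).
\]

\emph{Random design.} Here the rows of $X$ are i.i.d.\ $N(0,\Sigma)$ with $\Sigma_{jj}=1$. For a constant $C_2>4\sqrt{5/3}$ with $C_2\sqrt{\log p/n}<1/2$, put
\[
\X=\Big\{\max_{j,k}\big|(X^TX/n-\Sigma)_{jk}\big|<C_2\sqrt{\log p/n}\Big\},
\qquad
\Lambda=\frac{16}{17}\min_{|J|\le s}\Lambda_{\min}(\Sigma_{JJ}).
\]
On $\X$ we have $\max_j\|X_j\|_n\le c_0$ with $c_0=\sqrt{3/2}$.

In both cases $\Lambda$, which ZGB call $\Lambda_{\min}(s)$, is assumed positive. Define
\begin{gather*}
t=c_0\sigma\sqrt{\frac{6\log p}{n}},\qquad
a=c_0\sigma\sqrt{\frac{2\log(p-s)}{n}},\qquad
r_n(S)=\max_{j\notin S}\big\|(X_S^TX_S)^{-1}X_S^TX_j\big\|_1,\\
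\T=\{\|X^T\epsilon/n\|_\infty\le t\},\qquad
\E=\{\Lambda_{\min}(X_S^TX_S/n)\ge\Lambda\}.
\end{gather*}

\begin{theorem}\label{thm:main}
Consider model \eqref{model} with fixed or random design and $1\le s\le p-2$. Suppose that on $\X\cap\T$ we have $r_n(S)\le\rt$, $\|\delta_S\|_\infty\le\dS$ and $\|\delta_{S^c}\|_\infty\le\dC$, where $\dC>0$. Suppose also that on this event, for some $0<\eta<1$ and $M\ge4/\eta$,
\begin{gather}
\frac4\eta\,a\,\dC\le\lambda_n\le M a\,\dC,\label{lam}\\
\rt\le\frac{1-\eta}{\dC},\label{rn}\\
\beta_{\min}>\max\left\{2\dS,\ \frac{2\lambda_n\sqrt s}{\Lambda},\ \frac{4t\sqrt s}{\Lambda},\ \frac{2\rt\dC}{1-\eta},\ \frac{M\dC}{\sqrt3}\right\}.\label{bmin}
\end{gather}
Then, outside an event of probability at most
\begin{equation}\label{prob}
\PP\big((\X\cap\T)^c\big)+(p-s)^{-15}+\PP(\X\setminus\E),
\end{equation}
$F$ has a unique minimizer $\hb$, and $\sgn(\hb)=\sgn(\beta)$. In particular $\supp(\hb)=S$.

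The quantity \eqref{prob} is at most $\PP((\X\cap\T)^c)+1/p^2$ provided that
\begin{enumerate}
\item[(a)] $p-s\ge p^{2/15}$, which holds whenever $s\le p/2$, and
\item[(b)] the design is fixed, or $s\le\dfrac{\Lambda}{16C_2}\sqrt{n/\log p}$.
\end{enumerate}
\end{theorem}

We prove this in Section~\ref{sec:thmproof}.

\begin{remark}
Conditions \eqref{lam}--\eqref{bmin} are exactly those of ZGB. Their further assumptions $\dS<1$ and $\dC<1$ are not needed. The case $s=p-1$ is left out because \eqref{lam} then forces $\lambda_n=0$.
\end{remark}

\begin{remark}
ZGB print the bound $\PP((\X\cap\T)^c)+1/p^2$ without (a) and (b), but their proof uses both. Their Section~12.3 obtains an error term of order $(p-s)^{-3}$ and replaces it by $p^{-2}$, which requires more than (a). Their Section~13 invokes their Lemma~11.1, whose hypothesis is the inequality in (b). Their applications all assume $s\le p/2$ and, for random design, a sparsity bound that implies (b). Thus Theorem~\ref{thm:main} covers every case that the original argument covers.
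\end{remark}

Neither side condition can simply be deleted.

\begin{proposition}\label{prop:ex}
There are instances satisfying all hypotheses of Theorem~2.1 of ZGB in which $\PP(\supp(\hb)\ne S)>\PP((\X\cap\T)^c)+1/p^2$. One has fixed design and $p-s=2$. Another has random design, with singular $\Sigma$, and $s=n=p/2$.
\end{proposition}

The two instances are constructed in Section~\ref{sec:ex}.

\section{Restricted eigenvalue conditions}\label{sec:re}

A fixed design satisfies the restricted eigenvalue condition of \citet{BRT09} with constant $K$ if
\begin{equation}\label{RE}
\|\gamma_J\|_2\le K\|X\gamma\|_n
\quad\text{whenever } |J|\le s \text{ and } \|\gamma_{J^c}\|_1\le3\|\gamma_J\|_1 .
\end{equation}
The following standard bounds connect this condition with Theorem~\ref{thm:main}. Section~\ref{sec:reproof} recalls their proof.

\begin{proposition}\label{prop:re}
Assume \eqref{RE}, and let $\beta_{\init}$ minimize $\frac12\|Y-Xb\|_n^2+\lambda_{\init}\|b\|_1$ with $\lambda_{\init}=2t$. Then $\Lambda\ge K^{-2}$, $r_n(S)\le c_0K\sqrt s$ and $\PP(\T^c)\le p^{-2}$. On $\T$ we have $\|\delta\|_\infty\le3K^2\lambda_{\init}\sqrt s$.
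\end{proposition}

Insert these bounds into Theorem~\ref{thm:main}, with $\lambda_n$ as in \eqref{lam} and $c_0,\sigma,K,\eta,M$ held fixed. For $s\le p/2$, the adaptive Lasso then recovers $S$ with probability at least $1-2/p^2$ if $s\le c\sqrt{n/\log p}$ and $\beta_{\min}\ge Cs\sqrt{\log p/n}$, for suitable constants $c,C>0$. These are the orders in Corollary~4.4 of ZGB.

\section{Discussion}\label{sec:disc}

The proofs recalled in the introduction pass through the subdifferential of the penalty. The witness method also has to construct a candidate and relate it to the other minimizers. Here optimality enters only through the inequality $F(\hb)\le F(b)$, used for two explicit vectors $b$. The argument applies to every minimizer from the start, so uniqueness is a consequence and not a step. The only random event added to $\X$, $\T$ and $\E$ involves neither the weights nor $\lambda_n$, so their dependence on the data needs no attention.

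Nothing is lost in the constants. The midpoint comparison costs a factor $4/3$ relative to the KKT bound. The second and third terms of \eqref{bmin} leave exactly this much room, since $\frac12+\frac14=\frac34$.

\section{Analysis of the weighted Lasso}\label{sec:weighted}

This section is deterministic. Let $Y=X\beta+\epsilon$ with $\epsilon\in\R^n$ arbitrary, and let $F$ be as in \eqref{objective} with arbitrary weights $w_j\in(0,\infty]$. Write $P$ for the orthogonal projection onto the span of $X_S$, and put
\[
\xi=\|X_{S^c}^T(I-P)\epsilon/n\|_\infty .
\]

\begin{lemma}[Comparison lemma]\label{lem:comp}
Suppose that $\Lambda_{\min}(X_S^TX_S/n)\ge\Lambda>0$ and $\|X_S^T\epsilon/n\|_\infty\le t$. Let $\mu$ and $\nu$ be finite, with $0\le\lambda_nw_j\le\nu$ for $j\in S$ and $\lambda_nw_j\ge\mu$ for $j\notin S$. If
\begin{equation}\label{gap}
\xi+r_n(S)\,\nu<\mu,
\end{equation}
then every minimizer $\hb$ of $F$ satisfies
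\[
\hb_{S^c}=0\qquad\text{and}\qquad
\|\hb-\beta\|_2\le\frac43\,\frac{(t+\nu)\sqrt s}{\Lambda}.
\]
\end{lemma}

Section~\ref{sec:lemmaproof} contains the proof. From now on we use the bound $\PP(|Z|\ge x)\le e^{-x^2/2}$, valid for $Z\sim N(0,1)$ and $x\ge0$. It gives $\PP(\T^c)\le p\cdot p^{-3}=p^{-2}$ for fixed design.

\section{Proofs of the complementary results}\label{sec:aux}

\subsection{Proof of Proposition~\ref{prop:ex}}\label{sec:ex}

In both instances $\sigma=1$ and $\eta=1/2$.

\paragraph{Fixed design.}
Take $n=p$, $X=\sqrt n\,I$, $c_0=1$ and $s=p-2$. Let $\beta_{\init}$ equal $\beta$ on $S$ and $1/2$ off $S$. With $\rt=0$, $\dS=\dC=1/2$, $M=8$, $\lambda_n=4a$ and $\beta_{\min}$ large, all hypotheses hold. The criterion separates over the coordinates, and for $j\notin S$ we have $\hb_j\ne0$ exactly when $|\epsilon_j|>8\sqrt{2\log2}$. This event has a positive probability that does not depend on $p$, whereas $\PP(\T^c)+1/p^2\le2/p^2$.

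\paragraph{Random design.}
Let $n$ be odd, $p=2n$, $S=\{1,\dots,n\}$ and $q=(n-1)^{-1/2}(0,1,\dots,1)^T\in\R^n$. Let $A$ be an $n\times p$ matrix with unit columns, the first $n$ of which are
\[
q\cos\theta+e_1\sin\theta,\ e_2,\ \dots,\ e_n .
\]
Fix the other columns in general position, so that at $\theta=0$ the only dependent set of $n$ columns is $S$. Put $X=GA$, where $G$ is an $n\times n$ standard Gaussian matrix, so that $\Sigma=A^TA$. For small $\theta>0$ the minimum defining $\Lambda$ is attained at $S$, and
\[
\Lambda=\tfrac{16}{17}(1-\cos\theta)\ge\tfrac8{17}\sin^2\theta .
\]
Since $X_{S^c}=X_SA_S^{-1}A_{S^c}$, the quantity $r_n(S)$ is almost surely a constant. Take this constant as $\rt$.

For $B'>B>1$ let $\beta_1=B$ and $\beta_k=(-1)^kB'$, $2\le k\le n$. Choose
\[
\beta_{\init}=\beta,\qquad \dS=\dC=\frac1{2+2\rt},\qquad
\lambda_n=\frac{B\Lambda}{3\sqrt n},\qquad M=\frac{\lambda_n}{a\,\dC}.
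\]
Then $2\lambda_n\sqrt s/\Lambda=2B/3$ and $M\dC/\sqrt3=B\Lambda/(9\sqrt{\log n})<B$. The remaining hypotheses hold for large $n$ and $B$.

Suppose that a minimizer has support $S$, and let $z=\sgn(\hb_S)$. Differentiating $F$ in the coordinates of $S$ gives
\begin{equation}\label{stat}
\hb_S=\beta_S+N-\lambda_nHz,\qquad N=X_S^{-1}\epsilon,\quad H=(X_S^TX_S/n)^{-1}.
\end{equation}
Regress $X_1$ on $X_2,\dots,X_n$. The coefficients $\gamma_k$ tend to $(n-1)^{-1/2}$ almost surely as $\theta\to0$. The residual sum of squares is $V\sin^2\theta$ with $V\sim\chi^2_1$. By block inversion, $H_{11}=n/(V\sin^2\theta)$ and $H_{1k}=-\gamma_kH_{11}$. In particular $\lambda_nH_{11}\ge8B\sqrt n/(51V)$.

Now choose, in this order, $n$ large, $\theta$ small, $B$ large and $B'$ large, so that each of the events
\[
\lambda_nH_{11}\ge4B,\qquad
\Big|\sum_{k=2}^n(-1)^k\gamma_k\Big|\le\tfrac12,\qquad
|N_1|\le B,\qquad
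\|N\|_\infty+\lambda_n\max_k\sum_l|H_{kl}|<B'
\]
has probability at least $0.9$. On their intersection, the last event and \eqref{stat} force $z_k=(-1)^k$ for $k\ge2$. Multiplying the first row of \eqref{stat} by $z_1$ then gives
\[
|\hb_1|\le2B-\tfrac12\lambda_nH_{11}\le0,
\]
a contradiction. So recovery fails with probability at least $0.6$. On the other hand $\PP((\X\cap\T)^c)\le2/p^2$ for every $\Sigma$ with unit diagonal (ZGB, Lemma~2.5). \qed

\subsection{Proof of Proposition~\ref{prop:re}}\label{sec:reproof}

The bound on $\PP(\T^c)$ was noted in Section~\ref{sec:weighted}. Applying \eqref{RE} to $s$-sparse vectors gives $\Lambda\ge K^{-2}$. The vector $\gamma=(X_S^TX_S)^{-1}X_S^TX_j$ satisfies $X_S\gamma=PX_j$, so $\|\gamma\|_1\le K\sqrt s\,\|PX_j\|_n\le c_0K\sqrt s$.

Let $J$ index the $s$ largest $|\delta_j|$. As in \citet{BRT09}, comparing the Lasso criterion at $\beta_{\init}$ and at $\beta$ gives, on $\T$,
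\[
\|X\delta\|_n^2\le\lambda_{\init}\big(3\|\delta_S\|_1-\|\delta_{S^c}\|_1\big)
\le\lambda_{\init}\big(3\|\delta_J\|_1-\|\delta_{J^c}\|_1\big).
\]
So \eqref{RE} applies to $\delta$ and $J$, and $\|\delta_J\|_2^2\le3K^2\lambda_{\init}\sqrt s\,\|\delta_J\|_2$. Finally $\|\delta\|_\infty\le\|\delta_J\|_2$. \qed

\section{Proof of the comparison lemma}\label{sec:lemmaproof}

\paragraph{Comparison with the projection.}
Let $v=\hb_{S^c}$ and $R=(X_S^TX_S)^{-1}X_S^TX_{S^c}$. Then $X_SR=PX_{S^c}$ and $\|Rv\|_1\le r_n(S)\|v\|_1$. Define $b$ by
\[
b_S=\hb_S+Rv,\qquad b_{S^c}=0 .
\]
The vector $u=X\hb-Xb=(I-P)X_{S^c}v$ is orthogonal to the span of $X_S$, which contains $X\beta-Xb$. Hence passing from $\hb$ to $b$ changes the loss by
\[
\tfrac12\|Y-Xb\|_n^2-\tfrac12\|Y-Xb-u\|_n^2
=\frac{\epsilon^Tu}{n}-\tfrac12\|u\|_n^2\le\xi\|v\|_1 .
\]
The penalty rises by at most $\nu\|Rv\|_1$ on $S$ and falls by at least $\mu\|v\|_1$ on $S^c$. Therefore
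\[
0\le F(b)-F(\hb)\le\big(\xi+r_n(S)\nu-\mu\big)\|v\|_1,
\]
and \eqref{gap} gives $v=0$.

\paragraph{Comparison with the midpoint.}
Now $h=\hb-\beta$ is supported in $S$. Expanding the squares in $F(\beta+h)\le F(\beta+h/2)$ yields
\[
\tfrac38\Lambda\|h\|_2^2\le\tfrac38\|Xh\|_n^2
\le\frac{\epsilon^TXh}{2n}+\frac\nu2\|h\|_1
\le\frac{t+\nu}{2}\sqrt s\,\|h\|_2 .
\]
This is the stated bound on $\|h\|_2$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:thmproof}

\paragraph{The noise.}
Condition on a design in $\X$. Each of the $p-s$ variables $X_j^T(I-P)\epsilon/n$, $j\notin S$, is centered Gaussian with variance at most $c_0^2\sigma^2/n$. Hence
\[
\PP\big(\X\cap\{\xi\ge4a\}\big)\le(p-s)\,e^{-16\log(p-s)}=(p-s)^{-15}.
\]
We may therefore work on $\X\cap\T\cap\E\cap\{\xi<4a\}$, whose complement has probability at most \eqref{prob}.

\paragraph{The weights.}
We have $|\beta_{j,\init}|\le\dC$ off $S$, and $|\beta_{j,\init}|\ge\beta_{\min}-\dS>\beta_{\min}/2$ on $S$. So in Lemma~\ref{lem:comp} we may take
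\[
\mu=\lambda_n/\dC,\qquad \nu=\max\{\lambda_n,\ 2\lambda_n/\beta_{\min}\}.
\]
By \eqref{rn} and the fourth term of \eqref{bmin}, $\rt\nu\le(1-\eta)\mu$. By \eqref{lam}, $\xi<4a\le\eta\mu$. Adding these gives \eqref{gap}.

By \eqref{lam} and the last term of \eqref{bmin}, $\lambda_n/\beta_{\min}<\sqrt3\,a\le t$, so $\nu\le\max\{\lambda_n,2t\}$. The second and third terms of \eqref{bmin} now show that every minimizer satisfies $\hb_{S^c}=0$ and
\[
\|\hb-\beta\|_2\le\frac43\Big(\frac{t\sqrt s}{\Lambda}+\frac{\nu\sqrt s}{\Lambda}\Big)
<\frac43\Big(\frac14+\frac12\Big)\beta_{\min}=\beta_{\min}.
\]
Thus $\sgn(\hb)=\sgn(\beta)$. The minimizer is unique because $F$ is strictly convex on the vectors supported in $S$.

\paragraph{The bound $1/p^2$.}
Condition (a) says that $(p-s)^{-15}\le p^{-2}$. It holds for $s\le p/2$ because then $p\le2(p-s)\le(p-s)^2$. Under (b) we have $\X\subseteq\E$. For fixed design this is the definition of $\Lambda$. For random design, the operator norm of an $s\times s$ matrix is at most $s$ times its largest absolute entry, so on $\X$
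\[
\Lambda_{\min}(X_S^TX_S/n)\ge\tfrac{17}{16}\Lambda-sC_2\sqrt{\log p/n}\ge\Lambda .
\]
This completes the proof. \qed

\end{document}
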